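\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\Nul}{\mathcal N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\epi}{epi}

\title[Inclusion-exclusion for semicontinuous valuations]{Inclusion-exclusion for semicontinuous valuations on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52B45, 52A20, 26A21}
\keywords{Convex geometry; Valuations; Inclusion-exclusion; Semicontinuity}

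\begin{document}

\begin{abstract}
We prove that every upper or lower semicontinuous valuation on the convex bodies of $\R^n$ satisfies the inclusion-exclusion principle, and therefore extends uniquely to a valuation on their finite unions. The same is true for every valuation of the first Baire class. No invariance is assumed. For Borel measurable valuations we obtain the inclusion-exclusion formula for smooth strictly convex bodies. In the plane, we prove it for all valuations and all convex bodies, with no regularity hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the extension of valuations from convex bodies to their finite unions. Let $\K^n$ be the space of convex bodies (nonempty compact convex sets) in $\R^n$. A function $V$ on $\K^n$, with $V(\emptyset)=0$, is a valuation if
$$
V(A\cup B)+V(A\cap B)=V(A)+V(B)
$$
whenever $A$, $B$ and $A\cup B$ are convex bodies. Such a function extends to a valuation on finite unions of convex bodies precisely when it satisfies the \emph{inclusion-exclusion principle}: if $K_1,\dots,K_m$ and their union $K$ are convex bodies, then
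\begin{equation}\label{eq:IE}
V(K)=\sum_{\emptyset\neq I\subset\{1,\dots,m\}}(-1)^{|I|-1}V\Big(\bigcap_{i\in I}K_i\Big).
\end{equation}
The partial unions need not be convex, so \eqref{eq:IE} cannot be obtained by simply iterating the definition.

W. Volland \cite{Vo} proved \eqref{eq:IE} for polytopes (see also \cite{PS}). In 1978, H. Groemer \cite{Gr} proved it for all convex bodies when $V$ is continuous, or just $\sigma$-continuous, that is, continuous along decreasing sequences. Whether continuity can be dispensed with is an old problem. We refer to \cite[Section 6.2]{Sch} for the classical theory, and to \cite{ITV}, where the problem was recently recorded as open and where it has to be circumvented in the study of noncontinuous valuations.

After the continuous ones, the most studied valuations are the semicontinuous ones. They arise in affine geometry, and they are the subject of the classification theorems in \cite{HP,Lu,LR1,LR2}. Groemer's theorem does not cover them. For instance, affine surface area is upper semicontinuous \cite{Lut}, but it vanishes on polytopes and hence is not $\sigma$-continuous.

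Our main result settles the problem for this class. Recall that a function is of the \emph{first Baire class} if it is the pointwise limit of a sequence of continuous functions. These functions are not required to be valuations.

\begin{theorem}\label{t:main}
Let $V:\K^n\longrightarrow\R$ be a valuation which is upper semicontinuous, lower semicontinuous or, more generally, of the first Baire class. Then $V$ satisfies the inclusion-exclusion principle. Consequently, it has a unique extension to a valuation on the finite unions of convex bodies.
\end{theorem}

If the bodies are regular, much less is needed from the valuation.

\begin{theorem}\label{t:borel}
Let $V:\K^n\longrightarrow\R$ be a Borel measurable valuation. Then \eqref{eq:IE} holds whenever $K_1,\dots,K_m$ are smooth strictly convex bodies whose union $K$ is convex.
\end{theorem}

In the plane, neither the valuation nor the bodies need any regularity.

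\begin{theorem}\label{t:plane}
Every valuation on $\K^2$ with values in an abelian group satisfies the inclusion-exclusion principle.
\end{theorem}

For $n\geq 3$, we do not decide the problem for arbitrary valuations.

The method has a parallel in the work of P. Tradacete and I. Villanueva \cite{TV} on the extension of valuations from star bodies to star sets. In \cite[Lemma 3.1]{TV}, they take a sequence on which a valuation misbehaves and truncate it from above and from below. The valuation identity shows that the misbehaviour survives, until it is confined to a small neighbourhood of a point of continuity. We do the same with the error in \eqref{eq:IE}, truncating from above by half-spaces and from below by convex hulls. The new point is that this error can be carried to a neighbourhood of \emph{any} body between $K_1\cap\dots\cap K_m$ and $K$. One point of continuity is therefore enough, and Baire's theorem provides it.

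Theorem \ref{t:borel} uses a device similar to one in \cite{TV}, the gluing of perturbations supported in disjoint bands which shrink to a closed set. Theorem \ref{t:plane} starts, as does the decomposition in \cite[Section 4]{TV}, from the sets where one radial function exceeds another.

The note is organized as follows. Section \ref{s:notation} fixes the notation and lists the facts that we quote. Section \ref{s:preliminary} introduces ideals of convex sets, which record what can be deduced from the valuation identity alone. Section \ref{s:plane} proves Theorem \ref{t:plane}.

The two truncations are constructed in Section \ref{s:construction}. Section \ref{s:main} contains the proofs of Theorems \ref{t:main} and \ref{t:borel}, with applications to star bodies and to convex functions. In Section \ref{s:questions} we compare our results with Groemer's, and we show that cuts by hyperplanes, on which his proof rests, cannot give Theorem \ref{t:main}.

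\section{Notation and known facts}\label{s:notation}

We give $\K^n$ the Hausdorff metric and, when convenient, adjoin $\emptyset$ as an isolated point. We put $\dim\emptyset=-1$. For a convex set $C$, we denote by $\K(C)$ the family of its compact convex subsets. Valuations on $\K(C)$ are defined as above. If $V$ is a valuation and $E$ is closed and convex, then $L\mapsto V(L\cap E)$ is again a valuation. The map $L\mapsto L\cap E$ is upper semicontinuous, hence Borel.

For convex bodies $D\subset K$, the \emph{order interval}
$$
[D,K]=\{L\in\K^n: D\subset L\subset K\}
$$
is compact, by Blaschke's selection theorem.

The closed half-spaces bounded by a hyperplane $H$ are $H^+$ and $H^-$. A \emph{polyhedron} is the intersection of a finite, possibly empty, family of closed half-spaces. A convex body with nonempty interior is \emph{smooth} if it has only one outer unit normal at each boundary point, and \emph{strictly convex} if its boundary contains no segment.

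We write $\vee$ and $\wedge$ for the pointwise maximum and minimum of functions, and $h_L(u)=\max_{x\in L}\langle x,u\rangle$ for the support function of $L$. If $A$, $B$ and $A\cup B$ are convex bodies, every segment from $A$ to $B$ meets $A\cap B$. Hence
\begin{equation}\label{eq:support}
h_{A\cap B}=h_A\wedge h_B.
\end{equation}

The relation between \eqref{eq:IE} and extension is the following.

\begin{theorem}[{\cite{Gr}, \cite[Theorem 6.2.1]{Sch}}]\label{t:criterion}
Let $\mathcal S$ be a family of sets which contains $\emptyset$ and is closed under finite intersections. Let $V$ be a function from $\mathcal S$ to an abelian group, with $V(\emptyset)=0$. The following are equivalent:
\begin{enumerate}
\item $V$ satisfies \eqref{eq:IE} whenever $K_1,\dots,K_m$ and their union belong to $\mathcal S$.
\item $V$ extends to a valuation on the finite unions of members of $\mathcal S$.
\item The assignment $\chi_A\mapsto V(A)$ extends to a homomorphism on the group generated by the characteristic functions $\chi_A$, $A\in\mathcal S$.
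\end{enumerate}
The extension in (2) is unique.
\end{theorem}

We need three facts from descriptive set theory, for which see \cite[Sections 8 and 24]{Ke}. A real semicontinuous function on a metric space is of the first Baire class. A real function of the first Baire class on a nonempty compact metric space has a point of continuity (Baire's theorem). A Borel subset of the Cantor space $\mathcal P(\N)$ which is invariant under finite changes is meager or comeager (the topological zero-one law).

\section{Preliminary results}\label{s:preliminary}

To show that the error in \eqref{eq:IE} vanishes, we will split a body repeatedly into two convex pieces. The next notion keeps track of this process.

\begin{definition}
An \emph{ideal} is a nonempty family $\J$ of compact convex subsets of $\R^n$ such that
\begin{enumerate}
\item every compact convex subset of a member of $\J$ belongs to $\J$;
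\item if $A,B\in\J$ and $A\cup B$ is convex, then $A\cup B\in\J$.
\end{enumerate}
\end{definition}

For a valuation $W$, let $\Nul(W)$ be the family of those $L$ in its domain such that $W$ vanishes on $\K(L)$. This is an ideal, because for a convex body $L\subset A\cup B$ we have
$$
W(L)=W(L\cap A)+W(L\cap B)-W(L\cap A\cap B).
$$

\begin{lemma}\label{l:cuts}
Let $\J$ be an ideal and $L\in\K^n$. Each of the following conditions implies that $L\in\J$.
\begin{enumerate}
\item There are hyperplanes $H_1,\dots,H_r$ such that all the pieces $L\cap H_1^\pm\cap\dots\cap H_r^\pm$ of the same dimension as $L$ belong to $\J$.
\item Every point of $L$ has a neighbourhood, relative to $L$, which belongs to $\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we use induction on $r$, the case $r=0$ being trivial. If one of the sets $L\cap H_1^\pm$ has smaller dimension than $L$, then the other one is $L$, and $H_1$ can be omitted. Otherwise, both sets belong to $\J$ by the induction hypothesis, and so does their union.

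If (2) holds, then by the Lebesgue number lemma a sufficiently fine grid of hyperplanes satisfies (1).
\end{proof}

Given $D\in\K^n$, we write $L^D=\conv(L\cup D)$. Taking the convex hull with a fixed set is a standard way of producing valuations, for the following reason.

\begin{lemma}\label{l:hull}
If $A$, $B$ and $A\cup B$ are convex bodies, then
$$
(A\cup B)^D=A^D\cup B^D\quad\text{and}\quad (A\cap B)^D=A^D\cap B^D.
$$
In particular, if $\J$ is an ideal and $D\in\J$, then $\{L: L^D\in\J\}$ is an ideal.
\end{lemma}

\begin{proof}
For $L\in\K^n$, the set $L^D$ is the union of the segments from $L$ to $D$. This gives the first identity and the last assertion. Since $A^D\cup B^D$ is convex, \eqref{eq:support} shows that both sides of the second identity have the support function
$$
(h_A\wedge h_B)\vee h_D=(h_A\vee h_D)\wedge(h_B\vee h_D).\qedhere
$$
\end{proof}

The next lemma disposes of covers whose common part is thin.

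\begin{lemma}\label{l:thin}
Let $L\in\K^n$ be contained in the union of compact convex sets $K_1,\dots,K_m$. Let $\J$ be an ideal containing every intersection of $L$ with a polyhedron which is covered by $m-1$ of these sets. If
$$
\dim(L\cap K_1\cap\dots\cap K_m)<\dim L,
$$
then $L\in\J$.
\end{lemma}

\begin{proof}
Observe first that if $\dim(L\cap K_i)<\dim L$ for some $i$, then $L\setminus K_i$ is dense in $L$. Thus $L$ is covered by the other $m-1$ sets, and $L\in\J$.

We show by induction on $r$, for all $L$ satisfying the hypothesis on $\J$, that $\dim(L\cap K_1\cap\dots\cap K_r)<\dim L$ implies $L\in\J$. The case $r=1$ is the observation above. For $r>1$, put
$$
A=L\cap K_1\cap\dots\cap K_{r-1},\qquad B=L\cap K_r.
$$
We may assume that both have the dimension of $L$. Their relative interiors are then disjoint, so there is a hyperplane $H$, not containing $L$, with $A\subset H^+$ and $B\subset H^-$. Both pieces $L\cap H^\pm$ have the dimension of $L$. The piece $L\cap H^+$ meets $K_r$ only inside $H$, so it belongs to $\J$ by the observation. The piece $L\cap H^-$ meets $K_1\cap\dots\cap K_{r-1}$ only inside $H$, so it belongs to $\J$ by induction.
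\end{proof}

For Theorem \ref{t:borel} we need the following variant of Volland's theorem, in which only the covered set is assumed to be a polytope.

\begin{lemma}\label{l:polytope}
A polytope which is covered by finitely many members of an ideal belongs to that ideal.
\end{lemma}

\begin{proof}
Let the polytope $P$ be covered by $K_1,\dots,K_m\in\J$. We may suppose that $K_i\subset P$. We use induction on $d=\dim P$, for all ideals at once, and for fixed $d$ on $m$. The cases $d=0$ and $m=1$ are trivial. By Lemma \ref{l:thin}, we may assume that $D=\bigcap_iK_i$ has dimension $d$. Let $o$ be a relative interior point of $D$.

The ideal $\{L:L^D\in\J\}$ contains every $K_i$. By the induction hypothesis, it contains every facet $F$ of $P$. Hence the pyramids $\conv(F\cup\{o\})\subset F^D$ belong to $\J$, and they cover $P$. If we cut $P$ along the affine hulls of all the facets of these pyramids, each $d$-dimensional piece lies in one pyramid. Lemma \ref{l:cuts} finishes the proof.
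\end{proof}

We now name the error in \eqref{eq:IE}. Let $K_1,\dots,K_m$ be convex bodies with convex union $K$, and let $V$ be a valuation on $\K(K)$. Put $K_I=\bigcap_{i\in I}K_i$ and $K_\emptyset=K$. The \emph{defect} of $V$ for this cover is the valuation
\begin{equation}\label{eq:defect}
\Delta(L)=\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\,V(L\cap K_I),\qquad L\in\K(K).
\end{equation}
Formula \eqref{eq:IE} says that $\Delta(K)=0$.

\begin{lemma}\label{l:defect}
The ideal $\Nul(\Delta)$ contains $K_1,\dots,K_m$. If $V$ satisfies the inclusion-exclusion principle for fewer than $m$ bodies, then $\Nul(\Delta)$ contains every convex body covered by $m-1$ of the $K_i$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\Delta_i(L)$ be the part of the sum \eqref{eq:defect} with $i\notin I$. Then
$$
\Delta(L)=\Delta_i(L)-\Delta_i(L\cap K_i),
$$
which vanishes if $L\subset K_i$. If $L\subset\bigcup_{j\neq i}K_j$, then $\Delta_i(L)$ and $\Delta_i(L\cap K_i)$ are the errors in \eqref{eq:IE} for covers of $L$ and of $L\cap K_i$ by at most $m-1$ bodies. Under the additional hypothesis, both vanish.
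\end{proof}

\section{Proof of Theorem \ref{t:plane}}\label{s:plane}

By Lemma \ref{l:defect}, Theorem \ref{t:plane} follows from the next statement, applied to $\J=\Nul(\Delta)$.

\begin{proposition}\label{p:plane}
Let $\J$ be an ideal in the plane. If $K_1,\dots,K_m\in\J$ and $K=K_1\cup\dots\cup K_m$ is convex, then $K\in\J$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m\leq2$ this is the definition of an ideal, so let $m\geq3$ and $K\neq\emptyset$. Lemma \ref{l:polytope} covers the case $\dim K\leq1$. By Lemma \ref{l:thin}, we may therefore assume that the origin is interior to every $K_i$. By Lemma \ref{l:cuts} and symmetry, it is enough to treat the part of $K$ in the first quadrant.

To a positive continuous convex function $g$ on $[0,1]$ we associate the convex body
$$
L_g=\{r(1-s,s):\ 0\leq s\leq1,\ 0\leq r\leq 1/g(s)\}.
$$
The parts of $K_i$ and $K$ in the first quadrant are of the form $L_{f_i}$ and $L_f$, where $f=f_1\wedge\dots\wedge f_m$. Let
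$$
U_i=\{s\in(0,1): f_i(s)>f(s)\}.
$$
In the rest of the proof, an \emph{interval of colour $i$} is a connected component of $U_i$. Intervals of different colours count as different even if they coincide as sets. There are countably many intervals, and since $\bigcap_iU_i=\emptyset$, each point lies in at most $m-1$ of them.

For an interval $I$ of colour $i$, let $f_I$ be equal to $f_i$ on $\overline I$ and to $f$ elsewhere. At an endpoint of $I$ in $(0,1)$ we have $f_i=f$, and since $f_i\geq f$, the left derivative of $f_I$ there does not exceed the right one. Thus $f_I$ is continuous and convex. For a family $\mathcal A$ of intervals, let $f_{\mathcal A}$ be the supremum of $f$ and of the $f_I$ with $I\in\mathcal A$. This function is bounded, convex and lower semicontinuous on $[0,1]$, hence continuous.

Call $\mathcal A$ \emph{good} if $L_{f_{\mathcal A}}\in\J$. A family containing a good family is good, and we have to prove that the empty family is good. We use two rules.

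\smallskip
\noindent (a) \emph{Suppose that every member of $\mathcal B$ is disjoint from every member of $\mathcal C$. If $\mathcal A\cup\mathcal B$ and $\mathcal A\cup\mathcal C$ are good, so is $\mathcal A$.}

Indeed, $f_{\mathcal A}=f_{\mathcal A\cup\mathcal B}\wedge f_{\mathcal A\cup\mathcal C}$, so $L_{f_{\mathcal A}}$ is the union of two members of $\J$.

\smallskip
\noindent (b) \emph{Let $i$ be a colour. If no point lies in $m-1$ intervals which are outside $\mathcal A$ and have colours different from $i$, then $\mathcal A$ is good.}

Indeed, for each $s\in(0,1)$ there is $j\neq i$ such that either $s\notin U_j$, or $s$ lies in a member of $\mathcal A$ of colour $j$. In both cases $f_j(s)\leq f_{\mathcal A}(s)$. Hence $L_{f_{\mathcal A}}\subset\bigcup_{j\neq i}K_j$, and the induction hypothesis applies.

\smallskip
Let $\mathcal M$ be the family of the intervals which are not strictly contained in another one. Every interval is contained in a member of $\mathcal M$. So each point lies in at most $m-2$ intervals outside $\mathcal M$, and $\mathcal M$ is good by (b).

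A member of $\mathcal M$ which meets $J\in\mathcal M$ either contains an endpoint of $J$ or equals $J$ as a set. Thus $J$ meets at most $3m$ members of $\mathcal M$, itself included. Say that two different members $J,J'$ of $\mathcal M$ are \emph{close} if there are intervals $I,I'$ such that $J\cap I$, $I\cap I'$ and $I'\cap J'$ are nonempty. Since $I$ and $I'$ can be enlarged to members of $\mathcal M$, each $J$ is close to at most $(3m)^3$ others. Distributing the intervals one at a time, we obtain a finite partition
$$
\mathcal M=\mathcal M_1\cup\dots\cup\mathcal M_q
$$
in which the members of each class have the same colour and no two of them are close.

Let $\mathcal C_r$ be the family of the intervals disjoint from every member of $\mathcal M_r$. We claim that $\mathcal C_r$ is good. Let $i$ be the colour of $\mathcal M_r$. If (b) did not apply, there would be intervals $I_j\notin\mathcal C_r$, one of each colour $j\neq i$, with a common point. Each $I_j$ meets some $J_j\in\mathcal M_r$. No two members of $\mathcal M_r$ are close, so all the $J_j$ are the same interval $J$. Then $J$ and the $I_j$ are $m$ pairwise intersecting intervals. By Helly's theorem on the line they have a common point, which is impossible.

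Finally, put $\mathcal A_r=\mathcal M_1\cup\dots\cup\mathcal M_r$. We know that $\mathcal A_q$ is good. If $\mathcal A_r=\mathcal A_{r-1}\cup\mathcal M_r$ is good, then, since $\mathcal A_{r-1}\cup\mathcal C_r$ is good as well, (a) shows that $\mathcal A_{r-1}$ is good. Hence $\mathcal A_0=\emptyset$ is good.
\end{proof}

\section{Construction of the inner and the outer approximations}\label{s:construction}

Throughout this section, $K_1,\dots,K_m$ are convex bodies with convex union $K$, and $D=\bigcap_iK_i$ has the same dimension as $K$. We work in the affine hull of $K$, with the origin in the interior of $D$. We fix a valuation $V$ on $\K(K)$ which satisfies the inclusion-exclusion principle for fewer than $m$ bodies, and we denote its defect by $\Delta$. No regularity of $V$ is assumed.

We first show that $D$ can be enlarged, almost up to $K$, without creating any defect.

\begin{lemma}\label{l:inner}
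For $0<t<1$, the body $\conv(D\cup tK)$ belongs to $\Nul(\Delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:hull}, the family
$$
\J=\{L: L^D\in\Nul(\Delta)\}
$$
is an ideal. Since $D\subset K_i$, Lemma \ref{l:defect} gives $K_i\in\J$ for every $i$. Each point of $tK$ lies in some $tK_i$, and hence in the interior of $K_i$. By Lemma \ref{l:cuts}(2), $tK\in\J$.
\end{proof}

Note that $\conv(D\cup tK)$ contains every point of $D\cap\partial K$, and that such a point need not have a neighbourhood in this body contained in a single $K_i$. The proof cuts $tK$ by hyperplanes, and the convex hull with $D$ turns these cuts into curved ones.

Next we show that $K$ can be reduced, almost down to $D$, without losing any defect.

\begin{lemma}\label{l:outer}
If $P$ is a polyhedron containing $D$, then $\Delta(K\cap P)=\Delta(K)$.
\end{lemma}

\begin{proof}
It suffices to prove that $\Delta(L\cap H^+)=\Delta(L)$ when $L\in[D,K]$ and $D\subset H^+$. We may assume that $L\not\subset H^+$. Then $L\cap H^-$ has the dimension of $K$, while its intersection with $D$ lies in $H$. By Lemmas \ref{l:thin} and \ref{l:defect}, $L\cap H^-\in\Nul(\Delta)$. Therefore
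$$
\Delta(L)=\Delta(L\cap H^+)+\Delta(L\cap H^-)-\Delta(L\cap H)=\Delta(L\cap H^+).\qedhere
$$
\end{proof}

Together, the two lemmas carry the whole defect to a neighbourhood of any prescribed body.

\begin{proposition}\label{p:squeeze}
For every $M\in[D,K]$ and $0<t<1$ there are $M_-,M_+\in[D,K]$ such that
$$
tM\subset M_-\subset M\subset M_+\subset t^{-1}M,\qquad \Delta(M_-)=0,\qquad \Delta(M_+)=\Delta(K).
$$
In particular, if the restriction of a real valued $\Delta$ to $[D,K]$ has a point of continuity, then $\Delta(K)=0$.
\end{proposition}

\begin{proof}
Put $M_-=\conv(D\cup tM)$. It is contained in $\conv(D\cup tK)$, so $\Delta(M_-)=0$ by Lemma \ref{l:inner}. Since $M$ lies in the interior of $t^{-1}M$, there is a polytope $P$ with $M\subset P\subset t^{-1}M$. Put $M_+=K\cap P$ and apply Lemma \ref{l:outer}. For the last assertion, take for $M$ a point of continuity and let $t\to1$.
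\end{proof}

\section{Proof of the main results}\label{s:main}

Theorem \ref{t:main} follows from Theorem \ref{t:criterion} and the next result, in which regularity is required only on order intervals.

\begin{theorem}\label{t:intervals}
Let $C\subset\R^n$ be convex and let $V:\K(C)\longrightarrow\R$ be a valuation. Suppose that the restriction of $V$ to $[D,K]$ is of the first Baire class whenever $D\subset K\subset C$ are convex bodies of the same dimension. Then $V$ satisfies the inclusion-exclusion principle.
\end{theorem}

\begin{proof}
We use induction on the number $m$ of bodies, the case $m\leq2$ being the definition of a valuation. Let $K=K_1\cup\dots\cup K_m$ be convex, let $D=\bigcap_iK_i$, and let $\Delta$ be the defect. If $\dim D<\dim K$, then $\Delta(K)=0$ by Lemmas \ref{l:thin} and \ref{l:defect}. Otherwise we are in the setting of Section \ref{s:construction}.

Let $r>0$ be such that $D$ contains the ball of radius $r$ about the origin in the affine hull of $K$. If $L,L'\in[D,K]$ are at Hausdorff distance at most $\epsilon r$, then $L\subset(1+\epsilon)L'$. Since $0\in K_I$, this gives
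$$
L\cap K_I\subset(1+\epsilon)(L'\cap K_I),
$$
and the same holds with $L$ and $L'$ interchanged. Thus each map $L\mapsto L\cap K_I$ is continuous from $[D,K]$ into itself.

It follows from \eqref{eq:defect} that $\Delta$ is of the first Baire class on the compact space $[D,K]$. By Baire's theorem, it has a point of continuity there. Proposition \ref{p:squeeze} yields $\Delta(K)=0$.
\end{proof}

\begin{remark}
The projective models of hyperbolic space and of an open hemisphere preserve convexity and the Hausdorff topology. Hence Theorem \ref{t:main} holds for convex bodies in these spaces too.
\end{remark}

The valuations of centro-affine geometry \cite{HP,LR2} are defined only on the class $\K^n_{(0)}$ of convex bodies with the origin in their interior. Finite unions of such bodies are \emph{star bodies}, that is, compact sets which are star-shaped about the origin and have a continuous radial function.

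\begin{corollary}\label{c:star}
Every valuation $V:\K^n_{(0)}\longrightarrow\R$ of the first Baire class satisfies the inclusion-exclusion principle, and is the restriction of a valuation on the star bodies.
\end{corollary}

\begin{proof}
Given $K_1,\dots,K_m\in\K^n_{(0)}$ with convex union, let $D$ be a ball about the origin contained in all of them. The map $L\mapsto L^D$ is continuous. By Lemma \ref{l:hull}, $L\mapsto V(L^D)$ is therefore a valuation of the first Baire class on $\K^n$. It agrees with $V$ on every $K_I$, so Theorem \ref{t:main} gives \eqref{eq:IE}.

By Theorem \ref{t:criterion}, $V$ defines a homomorphism on the group generated by the characteristic functions of the members of $\K^n_{(0)}$. Since $\R$ is divisible, this homomorphism extends to all integer valued functions on $\R^n$. Evaluating it on characteristic functions of star bodies gives a valuation extending $V$.
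\end{proof}

No regularity is claimed for this extension.

Semicontinuous valuations have also been considered on convex functions \cite{Ba}. Let $\mathrm{Conv}_{\mathrm{sc}}(\R^n)$ be the space of lower semicontinuous convex functions $f:\R^n\to(-\infty,\infty]$, not identically $\infty$, with $f(x)/|x|\to\infty$ as $|x|\to\infty$. Convergence in this space means Painlev\'e--Kuratowski convergence of the epigraphs. A valuation is a function $Z$ with $Z(f\vee g)+Z(f\wedge g)=Z(f)+Z(g)$ whenever $f\wedge g$ is convex. We put $Z(\infty)=0$. For continuous valuations, the following principle is discussed in \cite[Section 3]{CLM}.

\begin{corollary}\label{c:functions}
Let $Z:\mathrm{Conv}_{\mathrm{sc}}(\R^n)\longrightarrow\R$ be a valuation of the first Baire class. If $f_1,\dots,f_m$ and $f=f_1\wedge\dots\wedge f_m$ belong to $\mathrm{Conv}_{\mathrm{sc}}(\R^n)$, then
$$
Z(f)=\sum_{I\neq\emptyset}(-1)^{|I|-1}Z\Big(\bigvee_{i\in I}f_i\Big).
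$$
\end{corollary}

\begin{proof}
Choose $c$ with $f(x)+c\geq1+|x|$ for all $x$, and consider the projective map $T(x,t)=(x,1)/(t+c)$. For $g\geq f$ in $\mathrm{Conv}_{\mathrm{sc}}(\R^n)$, the growth condition shows that $K_g=T(\epi g)\cup\{0\}$ is a convex body. The map $T$ takes upward vertical rays to segments ending at $0$. Therefore every convex body $L\neq\{0\}$ with $0\in L\subset K_f$ equals $K_g$ for exactly one such $g$, and $g$ depends continuously on $L$.

For a convex body $L\subset K_f$, put $V(L)=Z(g)$ if $\conv(L\cup\{0\})=K_g$, and put $V(\{0\})=0$. By Lemma \ref{l:hull}, $V$ is a valuation on $\K(K_f)$. An order interval with endpoints of equal dimension either omits the body $\{0\}$ or consists of it alone, so $V$ satisfies the hypothesis of Theorem \ref{t:intervals}. Now apply \eqref{eq:IE} to $K_f=K_{f_1}\cup\dots\cup K_{f_m}$.
\end{proof}

We turn to Theorem \ref{t:borel}. A Borel function need not have any point of continuity. The substitute is the following classical category argument, of the kind used to show that free ultrafilters lack the Baire property.

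\begin{lemma}\label{l:category}
Let $\nu:\mathcal P(\N)\longrightarrow\R$ be finitely additive and Borel measurable. If $\nu$ vanishes on finite sets, then $\nu(\N)=0$.
\end{lemma}

\begin{proof}
By the zero-one law, each set $\{\nu<q\}$ with $q$ rational is meager or comeager. Hence $\nu$ is equal to a constant $c$ on a comeager set. Identify the ordered partitions of $\N$ into $r\geq 2$ blocks with the points of $\{1,\dots,r\}^{\N}$. The map taking a partition to its $j$th block is continuous and open, so it pulls comeager sets back to comeager sets. Thus there is a partition all of whose blocks have value $c$. Taking $r=2$ and $r=3$, we get $2c=\nu(\N)=3c$.
\end{proof}

The next lemma plays the role that the estimate on bands plays in \cite[Lemma 3.3]{TV}. There the valuation is bounded, and here we use Lemma \ref{l:category} instead.

\begin{lemma}\label{l:bands}
Let $B\subset K$ be convex bodies, with $B$ smooth and $K$ strictly convex, and let $\Gamma=B\cap\partial K$. Let $W:\K(K)\longrightarrow\R$ be a Borel measurable valuation which vanishes on $\K(B)$ and on every convex body disjoint from $\Gamma$. Then $W=0$.
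\end{lemma}

\begin{proof}
For a unit vector $u$, put
$$
d(u)=h_K(u)-h_B(u),\qquad C_u=\{x\in K:\langle x,u\rangle>h_B(u)\}.
$$
For $\epsilon>0$, consider the compact set
$$
G_\epsilon=\{x\in K:\ \langle x,u\rangle\geq h_B(u)\text{ for some $u$ with }d(u)\geq\epsilon\}.
$$
This set is disjoint from $\Gamma$. Indeed, if $x\in\Gamma$ and $\langle x,u\rangle\geq h_B(u)$, then $u$ is an outer normal of $B$ at $x$. Every outer normal of $K$ at $x$ is also one of $B$. Since $B$ is smooth, $u$ is an outer normal of $K$ at $x$, and $d(u)=0$.

Moreover, there is $\delta(\epsilon)>0$ such that $C_u\cap G_\epsilon=\emptyset$ whenever $d(u)\leq\delta(\epsilon)$. Otherwise, by compactness, we would find $x\in G_\epsilon$ and $u$ with $\langle x,u\rangle=h_B(u)=h_K(u)$. By strict convexity, $x$ is the only point of $K$ on this supporting hyperplane, and the hyperplane meets $B$. So $x\in\Gamma$, a contradiction.

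Choose $\epsilon_0>\max d$ and $0<\epsilon_{k+1}\leq\min\{\epsilon_k/2,\delta(\epsilon_k)\}$, and define the bands
$$
R_k=\bigcup\{C_u:\ \epsilon_{k+1}<d(u)\leq\epsilon_k\},\qquad k=0,1,2,\dots
$$
Their union is $K\setminus B$. We have $R_k\subset G_{\epsilon_{k+1}}$, and so $R_k\cap R_l=\emptyset$ when $l\geq k+2$. For $L\in\K(K)$ and a set $S$ of indices, put
$$
L_S=L\setminus\bigcup_{k\in S}R_k.
$$
This is the intersection of $L$ with a closed convex set depending only on $S$.

A single band can be removed without changing $W$. Indeed, the valuation $L\mapsto W(L)-W(L_{\{k\}})$ vanishes when $L$ misses $\Gamma$, and also when $L$ misses $G_{\epsilon_{k+1}}$. These two compact sets are disjoint, so by Lemma \ref{l:cuts}(2) this valuation vanishes on $\K(K)$.

Now fix $L$, and let $E$ be the set of even indices or the set of odd indices. For disjoint $S,S'\subset E$ we have $L_S\cup L_{S'}=L$ and $L_S\cap L_{S'}=L_{S\cup S'}$. Hence
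$$
\nu(S)=W(L)-W(L_S)
$$
is finitely additive on $\mathcal P(E)$, and it vanishes on finite sets. The map $S\mapsto L_S$ is the pointwise limit of the locally constant maps $S\mapsto L_{S\cap[0,k]}$, so $\nu$ is Borel. Lemma \ref{l:category} gives $W(L)=W(L_E)$.

Removing first the even bands and then the odd ones, we obtain $W(L)=W(L\cap B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:borel}]
The union $K$ is strictly convex, since a segment in $\partial K$ would have a nondegenerate subsegment in some $\partial K_i$. The defect $\Delta$ is Borel measurable. Let $X$ be the closed set of the points of $K$ which have no neighbourhood, relative to $K$, in $\Nul(\Delta)$. By Lemma \ref{l:cuts}(2), every convex body in $K\setminus X$ belongs to $\Nul(\Delta)$. It therefore suffices to show that $X$ is empty. By Lemmas \ref{l:polytope} and \ref{l:defect}, every cube contained in $K$ belongs to $\Nul(\Delta)$, so $X\subset\partial K$.

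Suppose that $X\neq\emptyset$. One of the finitely many closed sets $X\cap K_i$ has nonempty interior in $X$. So there is a closed cube $Q$, centred at a point $x\in X$, with $X\cap Q\subset K_i\cap\partial K$. The Borel measurable valuation $W(L)=\Delta(L\cap Q)$ vanishes on $\K(K_i)$. It also vanishes when $L$ is disjoint from $K_i\cap\partial K$, because then $L\cap Q$ is disjoint from $X$. Lemma \ref{l:bands}, with $B=K_i$, gives $W=0$. Thus $K\cap Q\in\Nul(\Delta)$, contrary to $x\in X$.
\end{proof}

\section{Previous work and open questions}\label{s:questions}

Groemer's theorem uses less than the valuation property, and it is instructive to compare the hypotheses.

\begin{definition}
A function $V$ on $\K^n$, with $V(\emptyset)=0$, is \emph{weakly additive} if
$$
V(L)+V(L\cap H)=V(L\cap H^+)+V(L\cap H^-)
$$
for every $L\in\K^n$ and every hyperplane $H$.
\end{definition}

\begin{theorem}[{\cite{Gr}}]\label{t:groemer}
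Every weakly additive $\sigma$-continuous function $V:\K^n\longrightarrow\R$ satisfies the inclusion-exclusion principle.
\end{theorem}

For continuous functions, W. Weil \cite{We} gave another proof, approximating the whole cover by polytopes. It also needs only weak additivity.

For valuations, the lemmas of Section \ref{s:construction} give back Groemer's theorem. In the proof of Theorem \ref{t:intervals}, one replaces Baire's theorem by Lemma \ref{l:outer}, applied to polytopes decreasing to $D$, and obtains $\Delta(K)=\Delta(D)=0$. In the same way, Lemma \ref{l:inner} with $t\to1$ proves \eqref{eq:IE} for valuations which are continuous along bounded increasing sequences.

The curved cuts of Lemma \ref{l:inner} use the full valuation property. This cannot be avoided, because Theorem \ref{t:groemer} is false with semicontinuity in place of $\sigma$-continuity.

\begin{example}
Let $\gamma=\{(s,s^3,s^2+s^6):|s|\leq1/4\}\subset\R^3$ and fix $\theta>0$. For $L\in\K^3$, let $E(L)$ be the closed set of the points of $\gamma\cap L$ at which $L$ has two outer unit normals at distance at least $\theta$. Let $\Psi(L)$ be the length of $E(L)$.

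If $L_j\to L$, a point which belongs to infinitely many $E(L_j)$ belongs to $E(L)$. By Fatou's lemma, $\Psi$ is upper semicontinuous. A plane meets $\gamma$ in finitely many points, and cutting along it does not change the normal cones at points outside it. Hence $\Psi$ is weakly additive.

On the rectangle $|x|\leq1/3$, $|y|\leq1$, the functions
$$
f_\pm(x,y)=x^2+y^2+\max\{0,\pm(y-x^3)\}
$$
are convex, each being the maximum of two convex functions. Let $A_\pm$ be the parts of their epigraphs below height $4$. Since $f_+\wedge f_-=x^2+y^2$, the union $A_+\cup A_-$ is convex and has a single normal at each point of $\gamma$. On the other hand, $A_+$, $A_-$ and $A_+\cap A_-$ have an edge along $\gamma$. If $\theta$ is small enough and $\ell$ is the length of $\gamma$, then
$$
\Psi(A_+\cup A_-)+\Psi(A_+\cap A_-)=\ell\neq2\ell=\Psi(A_+)+\Psi(A_-).
$$
Thus $\Psi$ is not even a valuation.
\end{example}

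Our results leave the following questions unanswered.

\begin{question}\label{q:borel}
Does every Borel measurable valuation on $\K^n$ satisfy the inclusion-exclusion principle for all convex bodies?
\end{question}

\begin{question}\label{q:three}
Does Theorem \ref{t:plane} hold in $\R^3$?
\end{question}

For Question \ref{q:borel}, the difficulty lies in Lemma \ref{l:bands}. If $B$ has edges or $K$ has flat faces along $\Gamma$, a single band may reach $\Gamma$, or meet infinitely many other bands. For Question \ref{q:three}, the proof of Proposition \ref{p:plane} uses two properties of intervals: a maximal one meets a bounded number of other maximal ones, and pairwise intersecting ones have a common point. Both fail for caps of a three-dimensional body.

\end{document}
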